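\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title{The short second moment of $\mathrm{GL}(3)$ $L$-functions without the delta method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hecke--Maass cusp form $\pi$ on $\mathrm{SL}_3(\BZ)$ we give a short proof of
\[
\int_{t-t^{3/4}}^{t+t^{3/4}}|L(1/2+iv,\pi)|^2\,dv\ll_{\pi,\eps}t^{5/4+\eps}.
\]
This implies the second moment theorem of Aggarwal, Leung and Munshi in its whole range, and their subconvexity exponent $5/8$. The proof uses Plancherel's theorem, Dirichlet approximation, one Voronoi summation and one Poisson summation.
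\end{abstract}
\maketitle

\section{Introduction and statement of result}

The functional equation bounds an $L$-function of degree $d$ at $1/2+it$ by $t^{d/4+\eps}$, and lowering the exponent is an old problem. For the Riemann zeta function, Weyl's method led Hardy and Littlewood to the exponent $1/6$. In degree two, Good \cite{Good} deduced the corresponding exponent $1/3$ from the second moment. Jutila \cite{Jut} then obtained it by combining rational approximation with Voronoi summation.

In degree three, the exponent $11/16$ was proved by Li \cite{Li} for self-dual forms and by Munshi \cite{Mun} for general forms on $\mathrm{SL}_3(\BZ)$. Aggarwal \cite{Agg} lowered the latter to $27/40$, and Nelson \cite{Nel} has obtained a saving in every degree. Aggarwal, Leung and Munshi reached $5/8$ by proving \cite[Theorem 1.1]{ALM} that, for $t^{1/2}<M<t^{1-\eps}$,
\begin{equation}\label{ALMbound}
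\int_{t-M}^{t+M}|L(\tfrac12+iv,\pi)|^2dv\ll_{\pi,\eps} t^\eps\Big(\frac{t^{9/4}}{M^{3/2}}+\frac{M^3}{t^{21/20}}+M^{7/4}t^{3/40}+M^{15/14}t^{15/28}\Big).
\end{equation}
Their argument uses the delta method, an unbounded iteration of the Cauchy--Schwarz inequality and Poisson summation, and the Adolphson--Sperber bounds for exponential sums in many variables.

Pal \cite{Pal} and Dasgupta, Leung and Young \cite{DLY} went on to treat the moment over $[-t,t]$. The latter authors keep the delta method but replace the iteration by the large sieve, which is the simplest version of the argument known to us. Their bound is $t^{4/3+\eps}$, and it does not imply \eqref{ALMbound}. See \cite[\S1.1]{dFP} for a recent comparison of these results with the sixth moment of the zeta function.

\subsection{Statement of Results and Methodology}

Throughout, $\pi$ is a fixed Hecke--Maass cusp form for $\mathrm{SL}_3(\BZ)$, not necessarily self-dual.

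\begin{Theorem}\label{thm:moment}
For $t\ge2$, $0<M\le t/2$ and $\eps>0$,
\[
\int_{t-M}^{t+M}|L(\tfrac12+iv,\pi)|^2dv\ll_{\pi,\eps}t^\eps\big(t^{5/4}+Mt^{1/2}\big).
\]
In particular, \eqref{ALMbound} holds for all $t^{1/2}<M<t^{1-\eps}$.
\end{Theorem}

The bound $t^{5/4+\eps}$, proved in \cite{ALM} for $M=t^{2/3}$, therefore persists up to $M=t^{3/4}$. The pointwise consequence is the same as in \cite[Theorem 1.2]{ALM}.

\begin{Theorem}\label{thm:sub}
For $t\ge2$ and $\eps>0$ we have $L(\frac12+it,\pi)\ll_{\pi,\eps}t^{5/8+\eps}$.
\end{Theorem}

The proof has two parts. In the first, Plancherel's theorem bounds the moment by the mean square of a single additively twisted sum. We approximate the twist by a fraction $a/q$ and apply Voronoi summation. No shifted convolution sum is formed, so there is no delta symbol and no sum over shifts. Passing from moments to additive twists is classical for the zeta function \cite[Chapter VII]{Tit}, and the rational approximation is in the spirit of Jutila's method \cite{Jut}.

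The second part is a large sieve inequality for Kloosterman sums, Proposition \ref{prop:sieve}. Its plan comes from earlier work. Duality followed by Poisson summation is from \cite{ALM}. Fixing the numerator $a$, and diagonalizing the resulting kernel by multiplicative characters, are ideas of \cite{DLY}. Our proposition is a variant of their norm bound, without their average over an archimedean parameter.

Two devices make the second part short. We evaluate the character sum by a bijection due to Herman \cite{Her}, which gives one formula for all pairs of moduli, coprime or not. We also bound the archimedean factor directly as a double integral, whose critical points are never degenerate. As a result, all non-zero frequencies are handled by a single estimate. The only input from algebraic geometry is Weil's bound for Kloosterman sums and their twists.

\subsection*{Notations}
We write $e(x)=e^{2\pi ix}$, and $\tau(n)$ for the number of divisors of $n$. A star restricts a sum to reduced residues, and $S(m,n;c)=\sum^\star_{x\bmod c}e((m\bar x+nx)/c)$. The Fourier and Mellin transforms are $\widehat f(\xi)=\int_\BR f(x)e(-\xi x)\,dx$ and $\widetilde f(s)=\int_0^\infty f(x)x^{s-1}dx$. The small number $\eps>0$ may change from line to line. Implied constants may depend on $\pi$, $\eps$ and the fixed weight functions.

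The letters $N$ and $Z$ run over $1,2,4,\dots$ when they index a sum. We fix a smooth $V_0$ supported in $[1/2,2]$ with $\sum_N V_0(x/N)=1$ for $x\ge1$.

\section{Sketch of Proof}

This section describes the generic case and is not used later. Put $T=t/2\pi$, and consider a Dirichlet polynomial of length $N=T^{3/2}$ on an interval of length $H$ around $t$. Its mean square is essentially
\[
\int_{\alpha\asymp T/N}\Big|\sum_{|\alpha n-T|\ll H}\lambda(n)e(-\alpha n)\Big|^2d\alpha .
\]
The inner sum has length $HN/T$, so we approximate $\alpha$ by $a/q$ with $q\approx (HN/T)^{1/2}$. Moduli of this size also occur in \cite{ALM}. Voronoi summation leads to the sums
\[
\sum_m\lambda(m,1)S(\bar a,m;q)\,e\Big(3\Big(\frac{mT}{aq^2}\Big)^{1/3}\Big),
\]
in which the phase has size $T/H$.

We bound the mean square of these sums over $q$, for fixed $a$, by duality and Poisson summation in $m$. The zero frequency contributes $T^2/H$ to the moment. Every other frequency gives a kernel that depends on two moduli $q_1,q_2$ only through $q_1/q_2$, viewed both as a real number and as a residue class. Such a kernel is a multiplicative convolution, and its eigenvalues are twisted Kloosterman sums times oscillatory integrals. These frequencies contribute $HT^{1/2}$. The choice $H=T^{3/4}$ makes both contributions $T^{5/4}$.

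\section{Preliminaries on automorphic forms}

Let $\lambda(m,n)$ be the Fourier coefficients of $\pi$, with $\lambda(1,1)=1$. Put $\lambda(n)=\lambda(1,n)$, so that $L(s,\pi)=\sum\lambda(n)n^{-s}$ for $\Re s>1$. We have $\lambda(n,m)=\overline{\lambda(m,n)}$, and Rankin--Selberg theory (see \cite{Gold}) gives
\begin{equation}\label{RS}
\sum_{d^2m\le X}|\lambda(m,d)|^2\ll X .
\end{equation}

\subsection{Approximate functional equation}

\begin{Lemma}\label{lem:afe}
Given $\eps>0$, put $V(x)=x^{-\eps/4}V_0(x)$ and
\[
S_N(v)=\sum_n\lambda(n)V(n/N)n^{-1/2-iv}.
\]
Then for $t\ge10$,
\[
|L(\tfrac12+it,\pi)|^2\ll1+t^\eps\sum_{N\le t^{3/2+\eps}}\int_{|v-t|\le\log t}|S_N(v)|^2dv .
\]
\end{Lemma}

\begin{proof}
Let $\gamma(s)$ be the gamma factor of $L(s,\pi)$. On the critical line the two sums in the approximate functional equation \cite[Theorem 5.3]{IK} are complex conjugates, so
\[
|L(\tfrac12+it,\pi)|\le2\Big|\sum_n\frac{\lambda(n)}{n^{1/2+it}}\,\frac1{2\pi i}\int_{(3)}n^{-u}\,\frac{\gamma(\frac12+it+u)}{\gamma(\frac12+it)}\,e^{u^2}\frac{du}u\Big| .
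\]
On a fixed line $\Re u=\theta>0$, Stirling's formula bounds the gamma quotient by $t^{3\theta/2}e^{O_\theta(1+|u|)}$. Insert the partition $\sum_NV_0(n/N)$. Taking $\theta$ large shows that the terms $N>t^{3/2+\eps}$ contribute $O(1)$. For the other terms take $\theta=\eps/4$, discard $|\Im u|>\log t$ at a cost $O(1)$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Voronoi summation formula}

\begin{Lemma}\label{lem:voronoi}
There are smooth functions $J_\pm$ on $(0,\infty)$, depending only on $\pi$, such that for $h\in C_c^\infty(0,\infty)$, $q\geq1$ and $(a,q)=1$,
\[
\sum_n\lambda(n)e\Big(-\frac{an}q\Big)h(n)=\frac1q\sum_\pm\sum_{cd=q}\frac1c\sum_{m\ge1}\lambda(m,d)S(\mp\bar a,m;c)\int_0^\infty h(x)J_\pm\Big(\frac{mx}{c^2q}\Big)dx .
\]
They satisfy $J_\pm(z)\ll z^{-1/2}$ for $z\le1$ and, with certain constants $B_k^\pm$,
\[
J_\pm(z)=e(\pm3z^{1/3})\sum_{k=1}^3B_k^\pm z^{-k/3}+O(z^{-4/3})\qquad(z\ge1).
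\]
\end{Lemma}

The summation formula is due to Miller and Schmid \cite[Theorem 1.18]{MS}. For the kernel and its expansion see \cite[\S\S3.3, 14]{QiB}; both are restated in this normalization in \cite[\S2]{Qi}. The bound for $z\le1$ follows from the Mellin--Barnes integral $J_\pm(z)=\int G_\pm(s)z^{-s}ds$. Here $G_\pm$ is a combination of two quotients of gamma factors, holomorphic for $\Re s\ge1/2$ and of size $O(|s|^{3\Re s-3/2})$ for large $|\Im s|$. The contour can thus be taken inside $0\le\Re s\le1/2$, running along $\Re s=0$ for large $|\Im s|$.

Put $g_Z^\pm(v)=V_0(v)\sum_{k=1}^3B_k^\pm Z^{1-k}v^{-k}$. This function is supported in $[1/2,2]$, and each of its derivatives is bounded uniformly in $Z\ge1$. By the lemma,
\begin{equation}\label{split}
J_\pm(z)=J_\pm^0(z)+\sum_Z\frac{\Phi_Z^\pm(z)}Z,\qquad
\Phi_Z^\pm(z)=g_Z^\pm\Big(\frac{z^{1/3}}Z\Big)e(\pm3z^{1/3}),
\end{equation}
where $J_\pm^0(z)\ll z^{-4/3}$ for all $z>0$.

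\section{Preliminary lemmas}

For $c_1,c_2\ge1$ and $\ell\in\BZ$ define
\[
\mathcal C_\ell(c_1,c_2)=\mathop{\sumstar_{x_1\bmod c_1}\ \sumstar_{x_2\bmod c_2}}_{x_1c_2-x_2c_1\equiv\ell\bmod c_1c_2}e\Big(\frac{\bar x_1}{c_1}-\frac{\bar x_2}{c_2}\Big).
\]
When $\ell=0$, the congruence says that the reduced fractions $x_1/c_1$ and $x_2/c_2$ agree modulo $1$. Hence $\mathcal C_0(c_1,c_2)$ equals $\varphi(c_1)$ if $c_1=c_2$, and vanishes otherwise. For $\ell\ne0$ we use the following form of Herman's bijection \cite[Propositions 6.3 and 6.5]{Her}.

\begin{Lemma}[Reciprocity]\label{lem:recip}
For $\ell\ne0$,
\[
\mathcal C_\ell(c_1,c_2)=e\Big(\frac1\ell\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big)\Big)\sum_{r\mid(c_1,c_2)}\mu(r)\sumstar_{\substack{u\bmod|\ell|\\ uc_1/r\equiv c_2/r\bmod|\ell|}}e\Big(-\frac{u+\bar u}\ell\Big).
\]
\end{Lemma}

\begin{proof}
Consider the triples of matrices in $\mathrm{SL}_2(\BZ)$ of the form
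\[
\gamma_1=\begin{pmatrix}x_1&*\\c_1&d_1\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}x_2&*\\c_2&d_2\end{pmatrix},\qquad
\gamma=\gamma_1^{-1}\gamma_2=\begin{pmatrix}u&*\\\ell&v\end{pmatrix},
\]
with $c_1,c_2,\ell$ given. Identify $(\gamma_1,\gamma_2,\gamma)$ with $(n_0\gamma_1n_1^{-1},\,n_0\gamma_2n_2^{-1},\,n_1\gamma n_2^{-1})$ for all upper unipotent integer matrices $n_0,n_1,n_2$. We list the classes in two ways.

First use $(\gamma_1,\gamma_2)$ as coordinates. Dividing out $n_1$ and $n_2$ leaves their first columns, that is, integers $x_i$ coprime to $c_i$ with $x_1c_2-x_2c_1=\ell$. The matrix $n_0$ translates $(x_1,x_2)$ by multiples of $(c_1,c_2)$. So the classes correspond to the terms of $\mathcal C_\ell(c_1,c_2)$.

Next use $(\gamma_1,\gamma)$ as coordinates. Dividing out $n_0$ and $n_2$ leaves the bottom row of $\gamma_1$ and the first column of $\gamma$, that is, integers $d_1,u$ with $(c_1,d_1)=(u,\ell)=1$ and $c_1u+d_1\ell=c_2$. The matrix $n_1$ translates $(d_1,u)$ by multiples of $(-c_1,\ell)$. So the classes also correspond to the reduced residues $u\bmod|\ell|$ for which $d_1=(c_2-c_1u)/\ell$ is an integer coprime to $c_1$.

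The relations $\gamma_2=\gamma_1\gamma$ and $\gamma_1=\gamma_2\gamma^{-1}$ give $c_2=c_1u+d_1\ell$ and $c_1=c_2v-d_2\ell$. Therefore
\[
\frac{d_1}{c_1}-\frac{d_2}{c_2}=\frac1\ell\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big)-\frac{u+v}\ell ,
\]
where $d_i\equiv\bar x_i\bmod c_i$ and $v\equiv\bar u\bmod|\ell|$. Finally, detect $(c_1,d_1)=1$ by M\"obius inversion. For $r\mid c_1$, we have $d_1\in r\BZ$ exactly when $r\mid c_2$ and $uc_1/r\equiv c_2/r\bmod|\ell|$.
\end{proof}

For $\ell\ge1$ put
\[
\kappa(\ell)=\max_{\chi\bmod\ell}\Big|\sumstar_{u\bmod\ell}\chi(u)e\Big(\frac{u+\bar u}\ell\Big)\Big| .
\]

\begin{Lemma}\label{lem:kappa}
Every function $P:\BZ/\ell\BZ\to\BC$ satisfies
\begin{equation}\label{conv}
\Big|\sumstar_{u\bmod\ell}e\Big(\pm\frac{u+\bar u}\ell\Big)\sum_{j\bmod\ell}P(j)\overline{P(uj)}\Big|\le\kappa(\ell)\sum_{j\bmod\ell}|P(j)|^2 .
\end{equation}
Moreover, for $\delta>0$ the numbers $\sigma_\delta(a)=\sum_{\ell\ge1,\ a\mid\ell}\kappa(\ell)\ell^{-3/2-\delta}$ satisfy $\sum_{a\ge1}\sigma_\delta(a)\ll_\delta1$.
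\end{Lemma}

\begin{proof}
The abelian group $(\BZ/\ell\BZ)^\times$ acts unitarily on functions on $\BZ/\ell\BZ$. So there is an orthogonal decomposition $P=\sum_\chi P_\chi$ with $P_\chi(uj)=\chi(u)P_\chi(j)$. The sum over $j$ on the left of \eqref{conv} equals $\sum_\chi\overline{\chi}(u)\|P_\chi\|^2$, and \eqref{conv} follows.

By the Chinese remainder theorem, the sum defining $\kappa(\ell)$ is a product over $p^k\,\|\,\ell$ of sums $\sum^\star_{u\bmod p^k}\chi_p(u)e(b(u+\bar u)/p^k)$ with $p\nmid b$. For $k=1$ such a sum has modulus at most $2p^{1/2}$, by Weil \cite{Weil}. For $k\ge2$ the trivial bound $p^k$ is enough:
\[
\sum_a\sigma_\delta(a)=\sum_\ell\frac{\tau(\ell)\kappa(\ell)}{\ell^{3/2+\delta}}\le\prod_p\Big(1+\frac4{p^{1+\delta}}+\sum_{k\ge2}\frac{k+1}{p^{k(1/2+\delta)}}\Big)<\infty .\qedhere
\]
\end{proof}

\section{Stationary phase analysis}

Two oscillatory integrals are needed. Let $T$ be large and $H=T^{3/4}$. Fix a smooth $w$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$, and put
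\[
\phi(y)=e(-y)\,w\Big(\frac{y-T}H\Big).
\]

\begin{Lemma}\label{lem:phi}
For every finitely supported sequence $(\omega_n)_{n\geq1}$,
\begin{equation}\label{lower}
\int_{|\xi-T|\le H}\Big|\sum_n\omega_nn^{-1/2-2\pi i\xi}\Big|^2d\xi\ll\int_0^\infty\Big|\sum_n\omega_n\phi(\alpha n)\Big|^2d\alpha .
\end{equation}
For every bounded measurable $f$ with compact support in $(0,\infty)$,
\begin{equation}\label{upper}
\int_0^\infty\Big|\int_0^\infty f(x)\phi(\alpha x)\,dx\Big|^2d\alpha\ll\int_0^\infty|f(x)|^2dx .
\end{equation}
\end{Lemma}

\begin{proof}
As functions of $\alpha$, the sum $\sum\omega_n\phi(\alpha n)$ and the integral $\int f(x)\phi(\alpha x)dx$ have Mellin transforms $\widetilde\phi(s)\sum\omega_nn^{-s}$ and $\widetilde\phi(s)\widetilde f(1-s)$. By Plancherel's theorem on the line $\Re s=1/2$, it suffices to show that
\[
\widetilde\phi(\tfrac12+2\pi i\xi)=\int_0^\infty y^{-1/2}w\Big(\frac{y-T}H\Big)e(\xi\log y-y)\,dy
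\]
is $O(1)$ for all real $\xi$, and has modulus $\gg1$ for $|\xi-T|\le H$.

The amplitude has maximum and total variation $O(T^{-1/2})$. The phase has monotone derivative $\xi/y-1$ and second derivative $-\xi/y^2$. The upper bound follows from the first derivative test if $|\xi|\le T/2$, and from the second derivative test otherwise.

Let $|\xi-T|\le H$ and write $y=\xi+u$. By the first derivative test, the range $|u|>T^{5/9}$ contributes $O(T^{-1/18})$. On the remaining range the amplitude is $\xi^{-1/2}(1+O(T^{-4/9}))$, and the phase is $\xi\log\xi-\xi-u^2/(2\xi)+O(T^{-1/3})$. Fresnel's integral now gives $|\widetilde\phi(\frac12+2\pi i\xi)|=1+O(T^{-1/18})$.
\end{proof}

\begin{Lemma}\label{lem:hessian}
Let $G$ be smooth and supported in $\Omega=[1/2,2]\times[-1,1]$. For $Z\ge1$ and $\theta_1,\theta_2\in\BR$,
\[
\iint G(v,\rho)\,e\big(Z(\theta_1v^3-6v\sinh\rho-\theta_2\rho)\big)\,dv\,d\rho\ll\frac1{Z(1+\theta_1^2)(1+\theta_2^2)} .
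\]
The implied constant depends only on bounds for $G$ and finitely many of its derivatives.
\end{Lemma}

\begin{proof}
Write the phase as $Zf$, so that $f_v=3\theta_1v^2-6\sinh\rho$ and $f_\rho=-6v\cosh\rho-\theta_2$. Put $\Theta=\max(|\theta_1|,|\theta_2|)$. If $\Theta$ exceeds a large absolute constant, then one of $|f_v|$, $|f_\rho|$ is $\gg\Theta$ throughout $\Omega$, while all derivatives of $f$ are $O(\Theta)$. Four integrations by parts in that variable give $O((Z\Theta)^{-4})$, which is enough.

Otherwise $(\theta_1,\theta_2)$ lies in a fixed compact set. Where $f_v=0$ we have $\theta_1v^2=2\sinh\rho$, and so
\[
f_{vv}f_{\rho\rho}-f_{v\rho}^2=-36\theta_1v^2\sinh\rho-36\cosh^2\rho=-72\sinh^2\rho-36\cosh^2\rho\le-36 .
\]
Thus every critical point is non-degenerate. Near each point $(v,\rho,\theta_1,\theta_2)$ we may therefore apply either integration by parts or two-dimensional stationary phase with parameters \cite[Theorems 7.7.1 and 7.7.6]{Hor}. Both give $O(Z^{-1})$, uniformly in a neighbourhood. A finite partition of unity completes the proof.
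\end{proof}

\section{Main Calculations}

Both theorems will follow from the next estimate, whose proof occupies the rest of the paper.

\begin{Proposition}\label{prop:main}
Let $T$ be large, $H=T^{3/4}$ and $1\le N\ll T^{3/2+\eps}$. Then
\[
\mathcal I:=\int_{|\xi-T|\le H}|S_N(2\pi\xi)|^2d\xi\ll T^{5/4+\eps}.
\]
\end{Proposition}

\subsection{Trivial bound}
The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} and \eqref{RS} give $\mathcal I\ll H+N$. We may therefore assume $N\ge T^{5/4}$. Put
\[
Q=\Big(\frac{HN}T\Big)^{1/2},\qquad A=\frac{QT}N,\qquad Q_a=\frac{aN}T,\qquad Z_a=\frac T{aQ}\quad(a\ge1).
\]
Then
\begin{equation}\label{sizes}
AQ=H,\qquad Q_aZ_a=\frac TA,\qquad T^{1/2}\le Q\ll T^{5/8+\eps},\qquad A\gg T^{1/8-\eps}.
\end{equation}

\subsection{Additive twists and rational approximation}
By \eqref{lower},
\[
\mathcal I\ll\int_0^\infty|F(\alpha)|^2d\alpha,\qquad F(\alpha)=\sum_n\lambda(n)V(n/N)\phi(\alpha n).
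\]
The function $F$ is supported in $\mathcal J=[T/(3N),3T/N]$. For $\alpha\in\mathcal J$, Dirichlet's theorem provides coprime $a,q$ with $1\le q\le Q$ and $|q\alpha-a|\le1/Q$. Since $q\alpha\ge A/(3Q)\ge2/Q$, we have $q\alpha/2\le a\le3q\alpha/2$. Hence $\mathcal J$ is covered by the arcs
\[
\mathfrak M(a,q)=\Big\{\alpha\in\mathcal J:\Big|\alpha-\frac aq\Big|\le\frac1{qQ}\Big\}
\]
for which
\begin{equation}\label{pairs}
(a,q)=1,\qquad1\le a\le5A,\qquad Q_a/5\le q\le6Q_a .
\end{equation}
All sums over $a$ and $q$ below are restricted by \eqref{pairs}. There are $O(H)$ such pairs, and for each of them $T/H\ll Z_a\le T^{1/2}$.

\subsection{Dual summation}
Let $\alpha=a/q+\beta\in\mathfrak M(a,q)$, so that $\beta\ll Z_a/N$. Then $F(\alpha)=\sum_n\lambda(n)e(-an/q)h(n)$, where
\[
h(x)=V\Big(\frac xN\Big)e\Big(\frac{ax}q\Big)\phi(\alpha x)=V\Big(\frac xN\Big)w\Big(\frac{\alpha x-T}H\Big)e(-\beta x).
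\]
We have $h^{(j)}\ll_j(Z_a/N)^j$. On the support of $h$ we also have $|ax/q-T|\le3H+O(Z_a)\le4H$.

Apply Lemma \ref{lem:voronoi} and decompose the kernel by \eqref{split}. The integral $\int h(x)\Phi_Z^\pm(mx/(c^2q))\,dx$ vanishes unless $m\ll q^3Z^3/N$. Its phase has derivative $\asymp Z/N$ in absolute value, so integration by parts bounds it by $O_j(N(Z_a/Z)^j)$ for every $j$. The terms with $Z>T^\eps Z_a$ thus contribute $O(T^{-100})$, and
\begin{equation}\label{aftervoronoi}
F(\alpha)=\int_{|ax/q-T|\le4H}V\Big(\frac xN\Big)e\Big(\frac{ax}q\Big)D_{a,q}\Big(\frac{ax}q\Big)\phi(\alpha x)\,dx+O(T^{-100}).
\end{equation}
Here
\[
D_{a,q}=\sum_\pm\Big(E^\pm_{a,q}+\sum_{Z\le T^\eps Z_a}D^{\pm,Z}_{a,q}\Big),\qquad
D^{\pm,Z}_{a,q}(y)=\frac1{qZ}\sum_{cd=q}\frac1c\sum_m\lambda(m,d)S(\mp\bar a,m;c)\Phi_Z^\pm\Big(\frac{my}{ac^2}\Big),
\]
and $E^\pm_{a,q}$ is defined like $D^{\pm,Z}_{a,q}$, with $J_\pm^0$ in place of $\Phi_Z^\pm/Z$.

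The integral in \eqref{aftervoronoi} depends on $\alpha$ only through $\phi(\alpha x)$. We square, extend the $\alpha$-integral from $\mathfrak M(a,q)$ to $(0,\infty)$, and apply \eqref{upper}. Substituting $y=ax/q$ and summing over the arcs gives
\begin{equation}\label{reduction}
\mathcal I\ll1+H\sup_{|y-T|\le4H}\ \sum_{a,q}\frac qa|D_{a,q}(y)|^2 .
\end{equation}
We fix $y$ in this range. It remains to show that the last sum is $O(T^{1/2+\eps})$.

\subsection{The remainder}
We have $J^0_\pm(z)\ll z^{-4/3}$, and Weil's bound gives $|S(\mp\bar a,m;c)|\le\tau(c)c^{1/2}$. Hence
\[
E_{a,q}^\pm(y)\ll q^{-3/2+\eps}\Big(\frac{aq^2}T\Big)^{4/3}\sum_{d,m\ge1}\frac{d^{1/2}|\lambda(m,d)|}{(d^2m)^{4/3}} .
\]
The series converges, by the Cauchy--Schwarz inequality and \eqref{RS}. This also justifies the interchange of sum and integral in \eqref{aftervoronoi}. Since $aq^2/T\ll HQ/T\ll T^{3/8+\eps}$, we get
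\begin{equation}\label{remainder}
\sum_{a,q}\frac qa|E_{a,q}^\pm(y)|^2\ll T^{-1+\eps}\sum_{a,q}\Big(\frac{aq^2}T\Big)^{5/3}\ll HT^{-3/8+\eps}=T^{3/8+\eps}.
\end{equation}

\subsection{Cauchy--Schwarz inequality}
The function $\Phi_Z^\pm$ is supported in $z\le8Z^3$. So every non-zero term of $D_{a,q}^{\pm,Z}(y)$ has $d^2m\le X$, where $X=8a(6Q_a)^2Z^3/y$. We record this restriction, apply the Cauchy--Schwarz inequality to the $\tau(q)$ factorizations $q=cd$, and enlarge the range of $c$ by positivity. For each $a$ this gives
\begin{equation}\label{cauchy}
\sum_q\frac qa|D_{a,q}^{\pm,Z}(y)|^2\ll\frac{T^\eps}{aQ_aZ^2}\sum_d\sum_{\substack{c\le6Q_a\\(c,a)=1}}\frac1{c^2}\Big|\sum_{m\le X/d^2}\lambda(m,d)S(\mp\bar a,m;c)\Phi_Z^\pm\Big(\frac{my}{ac^2}\Big)\Big|^2 .
\end{equation}

\section{Duality and Poisson summation}

The right side of \eqref{cauchy} is bounded by the following inequality, which holds for arbitrary coefficients.

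\begin{Proposition}\label{prop:sieve}
Let $a\ge1$ be an integer, $\eta=\pm1$ and $0<\delta\le1/2$. Let $C,Z\ge1$ and $y\ge CZ$. Let $\Phi(z)=g(z^{1/3}/Z)e(\pm3z^{1/3})$, where $g$ is smooth and supported in $[1/2,2]$, with $g^{(j)}\ll_j1$ for $j\geq0$. Then for all complex numbers $\omega_m$,
\[
\sum_{\substack{c\le C\\(c,a)=1}}\frac1{c^2}\Big|\sum_{m\ge1}\omega_mS(\eta\bar a,m;c)\Phi\Big(\frac{my}{ac^2}\Big)\Big|^2\ll_\delta a\Big(\frac{CZ^3}y+\sigma_\delta(a)y^{1/2+2\delta}\Big)\sum_m|\omega_m|^2 .
\]
\end{Proposition}

\begin{proof}
Kloosterman sums are real, so after complex conjugation we may assume that the sign in $\Phi$ is $+$. A matrix and its transpose have the same operator norm. It therefore suffices to prove that
\[
\mathcal Q:=\sum_{m\ge1}\Big|\sum_c\frac{b_c}cS(\eta\bar a,m;c)\Phi\Big(\frac{my}{ac^2}\Big)\Big|^2\ll_\delta a\Big(\frac{CZ^3}y+\sigma_\delta(a)y^{1/2+2\delta}\Big)
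\]
whenever $\sum|b_c|^2=1$ and $b_c$ is supported on $c\le C$, $(c,a)=1$.

\medskip\noindent\emph{Opening the square.}
Expand the square and write $S(\eta\bar a,m;c_i)=\sum^\star_{x_i}e((\eta\overline{ax_i}+mx_i)/c_i)$. By Poisson summation, the sum over $m$ attached to $c_1,c_2,x_1,x_2$ is
\[
\sum_{k\equiv x_1c_2-x_2c_1\bmod c_1c_2}\int_0^\infty\Phi\Big(\frac{xy}{ac_1^2}\Big)\overline{\Phi\Big(\frac{xy}{ac_2^2}\Big)}e\Big(\frac{kx}{c_1c_2}\Big)dx .
\]
Put $\ell=\eta ak$. Since $(a,c_1c_2)=1$, we may take $\eta ax_i$ as new variables, and the sum over $x_1,x_2$ becomes $\mathcal C_\ell(c_1,c_2)$. In the integral, substitute $x=ac_1c_2Z^3v^3/y$. We obtain
\[
\mathcal Q=a\sum_{\ell\in a\BZ}\mathcal Q_\ell,\qquad
\mathcal Q_\ell=\sum_{c_1,c_2}b_{c_1}\overline{b_{c_2}}\,\mathcal C_\ell(c_1,c_2)\,I_\ell\Big(\frac13\log\frac{c_1}{c_2}\Big),
\]
where, with $R=y/Z^2$,
\[
I_\ell(\rho)=\frac{3Z}R\int_0^\infty v^2g(ve^{-\rho})\overline{g(ve^\rho)}\,e\Big(Z\Big(\frac{\eta\ell}Rv^3-6v\sinh\rho\Big)\Big)dv .
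\]

\medskip\noindent\emph{Diagonal contribution.}
For $\ell=0$ only $c_1=c_2$ occurs, and $\mathcal Q_0\ll CZ/R=CZ^3/y$.

\medskip\noindent\emph{Off-diagonal contribution.}
Let $\ell\ne0$. With $\rho=\frac13\log(c_1/c_2)$, the first factor in Lemma \ref{lem:recip} is $e(2\cosh(3\rho)/\ell)$. We absorb it by setting $K_\ell(\rho)=e(2\cosh(3\rho)/\ell)I_\ell(\rho)$. The function
\[
G(v,\rho)=v^2g(ve^{-\rho})\overline{g(ve^\rho)}\,e(2\cosh(3\rho)/\ell)
\]
is supported in $\Omega$, and its derivatives are bounded uniformly in $\ell$. Lemma \ref{lem:hessian}, with $\theta_1=\eta\ell/R$ and $\theta_2=\xi/Z$, gives
\begin{equation}\label{Khat}
\widehat K_\ell(\xi)\ll\frac1{R\,(1+\ell^2/R^2)(1+\xi^2/Z^2)} .
\end{equation}

Insert Lemma \ref{lem:recip} into $\mathcal Q_\ell$ and replace $c_i$ by $rc_i$, which leaves $\rho$ unchanged. Fourier inversion for $K_\ell$ gives
\[
\mathcal Q_\ell=\sum_r\mu(r)\int_\BR\widehat K_\ell(\xi)\sumstar_{u\bmod|\ell|}e\Big(-\frac{u+\bar u}\ell\Big)\sum_{j\bmod|\ell|}P_{r,\xi}(j)\overline{P_{r,\xi}(uj)}\,d\xi,
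\]
where
\[
P_{r,\xi}(j)=\sum_{c\equiv j\bmod|\ell|}b_{rc}\,e\Big(\frac\xi3\log c\Big).
\]
By \eqref{conv} and \eqref{Khat},
\[
\mathcal Q_\ell\ll\frac{\kappa(|\ell|)}{R(1+\ell^2/R^2)}\sum_r\int_\BR\sum_{j\bmod|\ell|}|P_{r,\xi}(j)|^2\frac{d\xi}{1+\xi^2/Z^2}.
\]
The last integral is an instance of Gallagher's hybrid large sieve \cite{Gal}, and we can compute it directly. It equals
\[
\pi Z\sum_{c_1\equiv c_2\bmod|\ell|}b_{rc_1}\overline{b_{rc_2}}\exp\Big(-\frac{2\pi Z}3\Big|\log\frac{c_1}{c_2}\Big|\Big)\ll\Big(Z+\frac C{|\ell|}\Big)\sum_c|b_{rc}|^2,
\]
where we used $|\log(c_1/c_2)|\ge|c_1-c_2|/C$ and $2|b_{rc_1}b_{rc_2}|\le|b_{rc_1}|^2+|b_{rc_2}|^2$. Also $\sum_{r,c}|b_{rc}|^2=\sum_c\tau(c)|b_c|^2\ll_\delta y^\delta$. Hence
\[
\sum_{0\ne\ell\in a\BZ}|\mathcal Q_\ell|\ll_\delta\frac{y^\delta}R\sum_{\ell\ge1,\ a\mid\ell}\frac{\kappa(\ell)}{1+\ell^2/R^2}\Big(Z+\frac C\ell\Big).
\]
For $0\le\theta\le2$ we have $(1+\ell^2/R^2)^{-1}\le(R/\ell)^\theta$. Take $\theta=3/2+\delta$ for the term $Z$, and $\theta=1/2+\delta$ for the term $C/\ell$. The right side is then at most
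\[
(yR)^\delta\sigma_\delta(a)\big(ZR^{1/2}+CR^{-1/2}\big)=(yR)^\delta\sigma_\delta(a)\big(y^{1/2}+CZy^{-1/2}\big).
\]
Since $R\le y$ and $CZ\le y$, this is at most $2\sigma_\delta(a)y^{1/2+2\delta}$.
\end{proof}

\section{Final Bound}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $Z\le T^\eps Z_a$ and $C=6Q_a$. By \eqref{sizes}, $CZ\le6T^{1+\eps}/A\le y$ for small $\eps$ and large $T$. We may thus apply Proposition \ref{prop:sieve}, with $\delta=\eps$, to each $d$ in \eqref{cauchy}. By \eqref{RS}, the squares of all the coefficients sum to $O(X)$, and $X\ll aQ_a^2Z^3/T$. Therefore
\[
\sum_q\frac qa|D_{a,q}^{\pm,Z}(y)|^2\ll T^\eps\,\frac{aQ_aZ}T\Big(\frac{Q_aZ^3}T+\sigma_\delta(a)T^{1/2}\Big).
\]
The right side increases with $Z$. Using $Q_aZ_a=T/A$ and $Z_a/A=T/(aH)$, we see that it is
\[
\ll T^\eps\,\frac aA\Big(\frac{Z_a^2}A+\sigma_\delta(a)T^{1/2}\Big)\ll T^\eps\Big(\frac{T^2}{aH^2}+\sigma_\delta(a)T^{1/2}\Big).
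\]
There are $O(\log T)$ choices of $Z$ and of the sign. Summing over $a\le5A$ by Lemma \ref{lem:kappa} and adding \eqref{remainder}, we find
\[
\sum_{a,q}\frac qa|D_{a,q}(y)|^2\ll T^\eps\Big(\frac{T^2}{H^2}+T^{1/2}\Big)\ll T^{1/2+\eps}.
\]
By \eqref{reduction}, $\mathcal I\ll HT^{1/2+\eps}=T^{5/4+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:moment} and \ref{thm:sub}]
All the assertions are trivial for bounded $t$, so let $t$ be large. Lemma \ref{lem:afe} and Proposition \ref{prop:main} with $T=t/2\pi$ give $|L(\frac12+it,\pi)|^2\ll t^{5/4+\eps}$. This is Theorem \ref{thm:sub}.

For $M\le t/2$, integrating Lemma \ref{lem:afe} gives
\[
\int_{t-M}^{t+M}|L(\tfrac12+iv,\pi)|^2dv\ll M+t^\eps\sum_{N\le(2t)^{3/2+\eps}}\int_{|v-t|\le M+\log2t}|S_N(v)|^2dv .
\]
The last range is covered by $O(1+Mt^{-3/4})$ intervals $|v/2\pi-T|\le T^{3/4}$ with $T\asymp t$. Proposition \ref{prop:main} now gives the bound $t^\eps(t^{5/4}+Mt^{1/2})$.

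To deduce \eqref{ALMbound}, let $t^{1/2}<M<t^{1-\eps}$, so that $M\le t/2$. We have $Mt^{1/2}\le M^{15/14}t^{15/28}$. Moreover $t^{5/4}\le t^{9/4}M^{-3/2}$ if $M\le t^{2/3}$, and $t^{5/4}\le M^{15/14}t^{15/28}$ if $M\ge t^{2/3}$.
\end{proof}

\end{document}
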